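# Few-particle systems: Exactly quantized Hall plateaux from a single impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of four and five rotating bosons show approximate plateaux of the Hall resistivity when an impurity is present. We prove that exact plateaux appear, at any particle number, when the low-frequency response is averaged over the position of the impurity. The deviation from the classical Hall law is then an integer. Barring exact level crossings, which we show to be non-generic, this integer is the angular momentum that a central impurity removes from the ground state. For large Laughlin, Pfaffian and Read–Rezayi droplets with a repulsive impurity, the same formula gives the sheet resistivity $h/\nu e^2$ over a continuous range of mean fillings.

## I. Introduction

A quantized Hall response is the most direct signature of a quantum Hall liquid, and a few trapped atoms are a natural place to look for it. The aim is to read the state from the transport law $j_y=\sigma_{yx}E_x$.

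Barberán et al. [1] and Barberán and Taron [2] studied this law numerically for bosons in a rotating parabolic trap with one impurity. For $N=4$ and $5$ they found short, approximately flat stretches of the resistivity near the jumps of the ground-state angular momentum. Reference [2] uses them to locate the correlated states, and concludes that the system must be small and the impurity weak. The heights are not quantized, and they depend on where the impurity sits [1].

Later proposals use the center-of-mass drift and the Středa formula [3], circular dichroism [4] or the edge response [5]. Few-atom Laughlin and Pfaffian states have now been prepared [6,7]. These probes are only approximately quantized at finite $N$. For the three-atom Pfaffian, for instance, the expected drift signal is $0.94$ instead of $1$ [7]. Exact quantization is known on a torus, after averaging over boundary conditions [8], and for Laughlin states on thin cylinders [9]. We know of no exactly quantized Hall plateau for a few interacting atoms in a trap with an impurity.

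We keep the system of Ref. [2] and change the readout. Instead of one impurity position and a finite drive frequency, we take the total current at low frequency and average it over impurity positions in a disc. We obtain three results.

1. The averaged resistivity is an explicit function of two static moments of the cloud.
2. For a large disc, its deviation from the classical value is an integer $Q$, for every $N$, interaction and impurity strength. A weak impurity gives plateaux next to the transitions. A strong one gives a complete staircase whose heights are the magic angular momenta.
3. For a disc of positions inside a large Laughlin, Pfaffian or Read–Rezayi droplet, the sheet resistivity tends to $h/\nu e^2$, whatever the size of the impurity. No uniform gap is assumed.

The derivation combines three known ideas: the separation of the center of mass in a parabolic trap [10], the averaging of a Berry curvature over a parameter [8], and the relation between Berry phase and angular momentum, which has been used for vortices and quasiholes [11].

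Section II sets up the model and Section III derives the quantization. Section IV deals with level crossings. Section V treats weak impurities, strong impurities and large systems, and Section VI concludes.

## II. Model

We set $\hbar=M=\omega_\perp=e=1$. States of $N$ bosons in the lowest Landau level (LLL) are symmetric entire functions of $z_i=x_i+iy_i$, with weight $e^{-\sum|z_i|^2}$. With $b=\sum_i\partial_{z_i}$ and $b^\dagger=\sum_i z_i$, the total dipole and angular momentum are

$$X=\frac{b^\dagger+b}{2},\qquad Y=\frac{b^\dagger-b}{2i},\qquad L=\sum_i z_i\partial_{z_i}.$$

They obey $[L,X]=iY$ and $[L,Y]=-iX$. The clean Hamiltonian in the frame rotating at frequency $\Omega$ is

$$H_0=\varepsilon L+W,\qquad \varepsilon=1-\Omega>0. \tag{1}$$

Here $W$ is any bounded interaction that commutes with $L$, $b$ and $b^\dagger$. The contact interactions of Ref. [2] are

$$W=g_2\sum_{i<j}P_{ij}+g_3\sum_{i<j<l}P_{ijl},\qquad g_2,g_3\ge0, \tag{2}$$

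where each projector $P$ replaces the coordinates of its group by their mean. Both terms act only on relative coordinates, so both are allowed.

The translation $D(r)=e^{r(b^\dagger-b)}$ along $x$ satisfies

$$\begin{aligned}D^\dagger H_0D&=H_0+\kappa rX+\tfrac12N\kappa r^2,\\ D^\dagger XD&=X+Nr,\\ D^\dagger LD&=L+rG+\tfrac12NBr^2,\end{aligned} \tag{3}$$

with spring constant $\kappa=2\varepsilon$, magnetic field $B=2$ and $G=2X$.

Let $\hat n_j$ count the particles in the orbital $z^j$. An impurity at the origin is $V=\sum_jv_j\hat n_j$, with $|v_j|\le Ct^j$ for some $t<1$. An attractive delta potential is $V=-\gamma\hat n_0$, and a Gaussian well is $V=-\gamma\sum_jt^j\hat n_j$. With the impurity at distance $r$,

$$H(r)=H_0+V_r,\qquad V_r=D(r)VD(r)^\dagger .$$

The operators $V_r$ are uniformly bounded and tend strongly to zero as $r\to\infty$. The clean ground state $\Psi_0$ is a polynomial, so $\delta(r)=\|V_r\Psi_0\|$ decays like a Gaussian.

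Until Section IV we assume:

**(S)** The ground states of $H_0$ and of $H(r)$, for all $r\ge0$, are nondegenerate.

We write $L_0$ for the ground-state angular momentum of $H_0$, and $L_c$ for that of $H(0)$.

We apply a weak uniform force of frequency $\omega$ and measure the total current $d\langle(X,Y)\rangle/dt$. Averaging over the direction of the impurity leaves only $\sigma_L=(\sigma_{xx}+\sigma_{yy})/2$ and $\sigma_H=(\sigma_{yx}-\sigma_{xy})/2$. In terms of the excitation energies $\omega_n$, the Kubo formula gives

$$\sigma_L=-i\omega\sum_{n\ne0}\frac{\omega_n(|X_{n0}|^2+|Y_{n0}|^2)}{\omega_n^2-\omega^2},\qquad \sigma_H=2\omega^2\sum_{n\ne0}\frac{\operatorname{Im}(Y_{0n}X_{n0})}{\omega_n^2-\omega^2}. \tag{4}$$

At low frequency, $\sigma_L\simeq-i\omega\alpha/\kappa$ and $\sigma_H\simeq\omega^2\beta/\kappa^2$, where

$$\alpha(r)=\kappa\sum_{n\neq0}\frac{|X_{n0}|^2+|Y_{n0}|^2}{\omega_n},\qquad \beta(r)=2\kappa^2\sum_{n\neq0}\frac{\operatorname{Im}(Y_{0n}X_{n0})}{\omega_n^2}. \tag{5}$$

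A bar denotes the average over impurity positions in the disc of radius $R$. We form the resistivity from the conductivities as in Ref. [2]:

$$\rho(R)=\lim_{\omega\to0}\frac{\bar\sigma_H}{|\bar\sigma_L|^2+|\bar\sigma_H|^2}=\frac{\bar\beta}{\bar\alpha^2}. \tag{6}$$

Without the impurity, $\alpha=N$ and $\beta=NB$, which gives the classical value $\rho=B/N$.

## III. Origin of the quantization

In the frame of the impurity, a displacement acts as a uniform force. By Eq. (3),

$$\tilde H(r)=D^\dagger H(r)D=H(0)+\kappa rX+\tfrac12N\kappa r^2. \tag{7}$$

The off-diagonal elements of $X$ and $Y$ are the same in both frames. Let $\ell(r)=\langle L\rangle$ and $x(r)=\langle X\rangle$ in the ground state of $\tilde H(r)$. These are the angular momentum and the dipole measured from the impurity.

**Result 1.** *If the ground state is nondegenerate for $0\le r\le R$, then*

$$\rho(R)=\frac{2\,[\ell(R)-\ell(0)]}{x(R)^2}. \tag{8}$$

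*Proof.* Perturbation theory in $r$ gives $\langle n|\partial_r0\rangle=-\kappa X_{n0}/\omega_n$. Since $H(0)$ commutes with $L$, we have $[L,\tilde H]=i\kappa rY$, and so $L_{0n}=i\kappa rY_{0n}/\omega_n$. Therefore

$$\ell'=2\operatorname{Re}\sum_{n\ne0}L_{0n}\langle n|\partial_r0\rangle=r\beta,\qquad x'=-2\kappa\sum_{n\ne0}\frac{|X_{n0}|^2}{\omega_n}.$$

Inserting the same $L_{0n}$ into $\langle[L,Y]\rangle=-ix$ gives $x=-2\kappa r\sum_{n\neq0}|Y_{n0}|^2/\omega_n$. Both coefficients in Eq. (5) are thus total derivatives:

$$\beta=\frac{\ell'}{r},\qquad \alpha=-\frac{(rx)'}{2r}. \tag{9}$$

Averaging with the weight $2r\,dr/R^2$ gives $\bar\beta=2[\ell(R)-\ell(0)]/R^2$ and $\bar\alpha=-x(R)/R$. ∎

We now let the disc extend beyond the cloud.

**Result 2.** *Under (S), as $R\to\infty$,*

$$\rho(R)=\frac BN+\frac{2}{N^2R^2}\Big[Q+O\big(R\,\delta(R)\big)\Big],\qquad Q=L_0-L_c. \tag{10}$$

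*Condition (S) and the integer $Q$ persist under small changes of $\Omega$, $W$ and $V$.*

*Proof.* The resolvent of $H_0$ is compact and $V_r\to0$ strongly. Hence $H(r)\to H_0$ in the norm-resolvent sense.

Let $E_0$ and $\Delta_0$ be the clean ground energy and gap. Let $\Psi_r$ be the ground state of $H(r)$, and write $\Psi_0=c\Psi_r+\chi$ with $\chi\perp\Psi_r$. From $(H(r)-E_0)\Psi_0=V_r\Psi_0$ we get $\|(H(r)-E_0)\chi\|\le\delta(r)$. For large $r$, $H(r)-E_0\ge\Delta_0/2$ on the complement of $\Psi_r$. So $\|\chi\|$ and $\|H_0\chi\|$ are both $O(\delta)$.

The operators $L$, $X$ and $G$ are bounded relative to $H_0$. Their expectations in $\Psi_r$ therefore differ by $O(\delta)$ from the clean values $L_0$, $0$ and $0$. Equation (3) then gives

$$\ell(R)=L_0+\tfrac12NBR^2+O(R\delta),\qquad x(R)=-NR+O(\delta).$$

With $\ell(0)=L_c$, Eq. (8) yields Eq. (10).

The gap of $H(r)$ is continuous, positive and tends to $\Delta_0$, so it has a positive infimum. Small parameter changes are small relatively bounded perturbations, uniformly in $r$. They preserve this gap and the integers $L_0$ and $L_c$. ∎

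This identifies a mechanism for plateaux. Both $L_0$ and $L_c$ are step functions of $\Omega$. A central impurity shifts the steps, and a plateau with $Q\neq0$ fills the interval between a step and its shifted copy.

Results 1 and 2 do not need the LLL approximation. Take

$$H_0=\tfrac12\sum_i\big[(\mathbf p_i-\Omega\hat{\mathbf z}\times\mathbf r_i)^2+\kappa\mathbf r_i^2\big]+W,\qquad \kappa=1-\Omega^2>0,$$

with a bounded radial pair potential $W$ and a bounded radial impurity of compact support. The translation $D=\exp[-ir\sum(p_x-\Omega y)]$ satisfies Eq. (3), with $B=2\Omega$ and $G=\sum(p_y+\Omega x)$. The domain of $H_0$ is that of the harmonic oscillator. This gives the relative bounds and $r\delta(r)\to0$, so both proofs apply unchanged.

## IV. Level crossings

We return to the LLL and examine (S).

Integrality does not depend on it. Suppose only that the clean ground state is nondegenerate, and bring the impurity in from far away, following the state through any exact crossing.

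Equation (7) is a self-adjoint analytic family of type (A) with compact resolvent. Its eigenvectors can therefore be continued analytically along the whole real axis [12, Theorem VII.3.9]. The level we follow is simple except at isolated values of $r$, and Eq. (9) holds for any simple level. Taking $\omega\to0$ before averaging, we obtain Eq. (10) with $Q=L_0-\ell(0)$.

The eigenvalues of $H(0)$ are linear in $\Omega$, with slope $-L$. Apart from countably many $\Omega$, no eigenvalue is shared by two angular momenta. Then $\ell(0)$, and hence $Q$, is an integer.

Exact crossings are also exceptional. The counting below is that of von Neumann and Wigner [13], and we prove the transversality that it requires. Let $\mathcal H_\Lambda$ be the finite-dimensional sector with $L=\Lambda$. We may add to $V$ a Hermitian matrix $K$ on $\mathcal H_\Lambda$, since this preserves every property of $V$ used in Section III.

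**Result 3.** *Let $I$ be a compact interval of $\Omega$ on which the ground states of $H_0$ and $H(0)$ are nondegenerate. There exist $\Lambda$ and $\eta>0$ such that, for Lebesgue-almost every $K$ with $\|K\|<\eta$, the impurity $V+K$ satisfies (S) on all of $I$. The value of $L_c$ is unchanged.*

*Proof.* By continuity and norm-resolvent convergence, there are $r_0,r_1>0$ and $\eta\in(0,1)$ such that the gap exceeds $3\eta$ for $r\le r_0$ and for $r\ge r_1$, uniformly on $I$. There $K$ can neither close the gap nor change $L_c$.

For $r_0\le r\le r_1$, $\Omega\in I$ and $\|K\|\le1$, the ground energy of $\tilde H+K$ is bounded. Since $X$ is infinitesimally bounded by $L$, every ground state has $\langle L\rangle\le C$. Choose $\Lambda>C$.

We claim that no ground state $\Phi$ has a vanishing component in $\mathcal H_\Lambda$. Otherwise $\Phi=\Phi_<+\Phi_>$, with $L<\Lambda$ in the first part and $L>\Lambda$ in the second. The Hamiltonian changes $L$ by at most one, so it does not couple the two parts. Hence $\Phi_<$ is either zero or a ground state itself.

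If $\Phi_<\neq0$, let $\Phi_j$ be its component of highest angular momentum $j$. The eigenvalue equation in sector $j+1$ reads $\tfrac12\kappa r\,b^\dagger\Phi_j=0$. This is impossible, because $b^\dagger$ is injective. If $\Phi_<=0$, then $\langle L\rangle>\Lambda>C$, which is also impossible. The claim follows.

The projection onto $\mathcal H_\Lambda$ is therefore injective on the ground space. If that space has dimension $d\ge2$, variations of $K$ produce every Hermitian $d\times d$ matrix on it.

Near such a point $(r,\Omega,K)$, the lowest $d$ levels are the eigenvalues of a smooth effective matrix. Its derivative with respect to $K$ is onto. The points where it is a multiple of the identity thus form a submanifold of codimension $d^2-1\ge3$. Countably many such submanifolds cover all degeneracies. Projecting out $r$ and $\Omega$ removes only two dimensions, so the set of bad $K$ has measure zero. ∎

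The term $K$ can be arbitrarily small, and the plateau heights do not depend on it.

## V. Results

### Weak impurity

Let $V=-\gamma U$, with $\gamma>0$ and $U=\sum_jt^j\hat n_j$. The case $t=0$ is the delta impurity. Since $0\le U\le N$, condition (S) holds wherever the clean gap exceeds $N\gamma$. There $Q=0$ exactly, by continuity in $\gamma$. Nonzero plateaux are thus confined to the neighborhoods of the transitions.

Consider a transition at $\Omega_*$, where the clean ground space is spanned by $\Psi_1$ and $\Psi_2$ with $L_1<L_2$. With $U_r=DUD^\dagger$, define

$$u_i(r)=\langle\Psi_i|U_r|\Psi_i\rangle,\qquad v(r)=\langle\Psi_2|U_r|\Psi_1\rangle,\qquad s_*=u_1(0)-u_2(0),$$

and write $\Omega=\Omega_*+\gamma s/(L_2-L_1)$.

**Result 4.** *Suppose that $v\not\equiv0$ and $s_*\ne0$. There is a finite set $\mathcal S$, containing $0$ and $s_*$, with the following property. For $s$ in any compact set disjoint from $\mathcal S$, and for $\gamma$ small enough, (S) holds with $K=0$ and*

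$$Q=\begin{cases}\operatorname{sgn}(s_*)\,(L_2-L_1),& s\text{ between }0\text{ and }s_*,\\ 0,&\text{otherwise.}\end{cases} \tag{11}$$

*Proof.* By degenerate perturbation theory, the two lowest levels are split by

$$\gamma\sqrt{[s+u_2(r)-u_1(r)]^2+4|v(r)|^2}+O(\gamma^2).$$

The remainder is uniform in $r$ because $\|U_r\|\le N$.

The function $v$ is $e^{-(1-t)r^2}$ times a polynomial, so it has finitely many zeros, one of them at $r=0$. Let $\mathcal S$ consist of $0$ and the values of $u_1-u_2$ at these zeros. For $s\notin\mathcal S$, the square root never vanishes, and it tends to $|s|>0$ as $r\to\infty$. This proves (S) for small $\gamma$.

Finally, $L_0$ changes from $L_1$ to $L_2$ at $s=0$, while $L_c$ does so at $s=s_*+O(\gamma)$. ∎

The condition $s_*\neq0$ fails for at most finitely many widths $t$. Indeed, $s_*$ is a polynomial in $t$ whose derivative at $t=1$ is $L_1-L_2\neq0$. If $v\equiv0$, Result 3 gives the same heights for almost every small $K$.

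As an example, take the entry into the Laughlin state for $N=3$, with $g_3=0$ and a delta impurity. At relative angular momentum $j$, the three $P_{ab}$ project on unit vectors with mutual overlap $(-\frac12)^j$. The only nonzero bosonic eigenvalue of $W$ there is $g_2[1+2(-\frac12)^j]$, and zero modes start at $j=6$. At $\varepsilon=g_2/4$ the ground space is therefore spanned by

$$\begin{aligned}\Psi_1&\propto2m_{300}-3m_{210}+12m_{111},\\ \Psi_2&\propto m_{420}-2m_{411}-2m_{330}+2m_{321}-6m_{222},\end{aligned}$$

where the $m_\lambda$ are monomial symmetric polynomials.

Using $\|z^j\|^2=j!$, the squared norms are $324$ and $1584$. We find

$$u_1(0)=\tfrac79,\qquad u_2(0)=\tfrac5{11},\qquad v(r)\propto r^3(2+r^2)e^{-r^2}.$$

Hence $\mathcal S=\{0,\frac{32}{99}\}$. To leading order in $\gamma$, the plateau $Q=3$ occupies $0<\Omega-\Omega_*<32\gamma/297$.

For the transitions studied in Ref. [2], Eq. (11) gives $|Q|=4$ for $N=4$, and $|Q|=3$ and $4$ for $N=5$. We have not evaluated $v$ or $s_*$ in those cases.

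### Strong impurity

Take the interaction (2) and $V=-\gamma\hat n_0$, with

$$\gamma\ge w_0=g_2\tbinom N2+g_3\tbinom N3 .$$

The state with $L=0$ has energy $w_0-\gamma N$. Any state with $L\geq1$ has $\hat n_0\le N-1$, so its energy is at least $\varepsilon-\gamma(N-1)$, which is larger. Thus $L_c=0$ for every $\Omega$, and Results 2 and 3 give

$$Q=L_0(\Omega) \tag{12}$$

on any compact interval where the clean ground state is nondegenerate, for almost every small $K$.

Every such ground state therefore has its own plateau, which covers its range of stability and has its angular momentum as height. For every $N$, the Laughlin state gives $Q=N(N-1)$ and the Pfaffian gives $Q=\lfloor(N-1)^2/2\rfloor$. With the magic numbers reported in Ref. [2] for $N=5$, the staircase is $0,5,8,12,15,20$.

### Large systems

Fix $k\ge1$ and $\nu=k/2$. Let $W$ be the repulsive $(k+1)$-body contact interaction. Its zero modes are the states that vanish when $k+1$ coordinates coincide.

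We use the theorem of Feigin, Jimbo, Miwa and Mukhin [14]. The polynomial zero modes in $q$ variables have a basis of Jack polynomials, labelled by the partitions with $\lambda_i-\lambda_{i+k}\ge2$. Each equals $m_\lambda$ plus terms lower in the dominance order. Two facts follow.

- Every homogeneous zero mode has degree at least $\sum_{i=0}^{q-1}2\lfloor i/k\rfloor\ge q^2/k-q$.
- For $N$ divisible by $k$, the zero mode of least degree is unique and has degree $N/\nu-2$ in each variable.

This lowest zero mode $\Psi_{\rm RR}$ is the Read–Rezayi state [15]. It is the Laughlin state for $k=1$ and the Pfaffian for $k=2$.

The impurity is now $V=\gamma\sum_{j<m}\hat n_j$ with $\gamma>0$, which repels particles from an area $\pi m$. The droplet, including this hole, has area $A=\pi(N/\nu+m)$. Its sheet resistivity is $A\rho$.

**Result 5.** *Let $N\to\infty$ through multiples of $k$, with $m/N\to\mu\ge0$ and $R/\sqrt N\to\xi>0$. Assume $\xi+\sqrt\mu\le\sqrt{\mu+1/\nu}$, so that the impurity stays inside the droplet. There are $\varepsilon_N>0$ such that, whenever $0<\varepsilon\le\varepsilon_N$, $\|K\|\le\varepsilon$ and (S) holds,*

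$$A\,\rho(R)\longrightarrow\frac{2\pi}{\nu}=\frac{h}{\nu e^2}. \tag{13}$$

For small $\varepsilon$, the ground states of $H_0$ and $H(0)$ are $\Psi_{\rm RR}$ and $\prod_iz_i^m\Psi_{\rm RR}$, and both are nondegenerate. By Result 3, (S) then holds for almost every small $K$.

The mean filling is $\pi N/A\to\nu/(1+\nu\mu)$, which takes every value in $(0,\nu]$. The classical law would follow this mean filling, whereas Eq. (13) stays fixed.

The proof needs a bound on the density. For a state with density $n(z)$, let $p_N(w)=n(\sqrt Nw)$, which is a probability density.

**Lemma.** *For any sequence of normalized zero modes, every vague limit $p$ of $p_N$ satisfies $p\le\nu/\pi$.*

For Laughlin states this is due to Lieb, Rougerie and Yngvason [16]. The degree bound has also been used to study the compression of clustered fluids [17]. We claim no novelty for the lemma and include a proof for completeness.

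*Proof.* Fix $c\in\mathbb C$ and $\theta,\tau\in(0,1)$. For a set $J$ of $q$ particles, let $S_J=\sum_{i\in J}|z_i-\sqrt Nc|^2$.

With the other coordinates fixed, the state is a zero mode in these $q$ variables. It remains one after a magnetic translation that moves $\sqrt Nc$ to the origin. Components of different degree are orthogonal on each sphere $S_J=\text{const}$. In degree $d$, the variable $S_J$ has a Gamma distribution of shape $d+q\ge q^2/k$. Chernoff's bound gives

$$\operatorname{Prob}\big(S_J\le\theta q^2/k\big)\le\exp\big[-(\theta-1-\ln\theta)\,q^2/k\big].$$

For $q\ge\tau N$ this is exponentially small in $N^2$, while there are only $2^N$ sets $J$. So, with probability tending to one, every set obeys $S_J\ge(\theta q^2-\tau^2N^2)/k$.

Apply this to the particles whose rescaled positions lie in a disc $\mathcal D$ of center $c$ and radius $a$. Take expectations and use Jensen's inequality. Then let $N\to\infty$, $\tau\to0$ and $\theta\to1$. For all but countably many $a$,

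$$\int_{\mathcal D}|w-c|^2\,dp\ \ge\ p(\mathcal D)^2/k .$$

In particular $p(\mathcal D)\le ka^2$, so $p$ has a bounded density. At a Lebesgue point, letting $a\to0$ gives $\pi p/2\ge\pi^2p^2/k$. This is $p\le k/2\pi=\nu/\pi$. ∎

*Proof of Result 5.* By Eq. (8), we need only the positions $r=0$ and $r=R$. Let $\zeta=\lim r/\sqrt N$, which is $0$ or $\xi$. Define

$$\mathcal D=\{|w|^2\le\mu+1/\nu\},\qquad \mathcal P=\{|w-\zeta|^2<\mu\}\subset\mathcal D,\qquad p_*=\frac\nu\pi\mathbf 1_{\mathcal D\setminus\mathcal P}.$$

The density $p_*$ has mass one.

In the orbital of index $j$ about a point, the squared distance to that point is Gamma distributed with shape $j+1$. States in $\mathcal Z=\ker(W+V_r)$ occupy only the orbitals $j\ge m$ about $r$. Their limiting densities therefore vanish on $\mathcal P$.

The trial state $T\propto\prod_i(z_i-r)^m\Psi_{\rm RR}$ belongs to $\mathcal Z$. It has degree less than $N/\nu+m$ in each variable. So its limiting density has mass one and vanishes outside $\mathcal D$, and the fourth moments of $p_N$ are bounded. By the Lemma, this limit can only be $p_*$. Hence $\langle L\rangle_T/N^2\to\int|w|^2p_*$.

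Comparing the true ground state $\Psi$ with $T$ gives

$$\varepsilon\langle L\rangle_\Psi+\langle W+V_r\rangle_\Psi\le\varepsilon\big(\langle L\rangle_T+2\big). \tag{14}$$

At fixed $N$, the unit vectors with $\langle L\rangle\le\langle L\rangle_T+2$ form a compact set. We can therefore choose $\varepsilon_N$ so that Eq. (14) places $\Psi$ within $1/N$ of a unit vector of $\mathcal Z$.

Any limiting density $p$ of $\Psi$ then obeys $p\le\nu/\pi$ and vanishes on $\mathcal P$. By Eq. (14), it has mass one and $\int|w|^2p\le\int|w|^2p_*$. On the other hand,

$$\int|w|^2(p-p_*)=\int\big(|w|^2-\mu-1/\nu\big)(p-p_*),$$

and the last integrand is nonnegative everywhere. So $p=p_*$, and the first and second moments converge.

In the LLL, $\ell(r)+N=\int|z-r|^2n$ and $x(r)=\int(\operatorname{Re}z-r)\,n$. Integrating against $p_*$ gives

$$\frac{\ell(R)-\ell(0)}{N^2}\to(1+\nu\mu)\xi^2,\qquad \frac{x(R)}{N^{3/2}}\to-(1+\nu\mu)\xi .$$

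Equation (8) yields $N\rho\to2/(1+\nu\mu)$. Since $A/N\to\pi(1+\nu\mu)/\nu$, Eq. (13) follows. ∎

### Observability

Let $\Delta$ be the smallest gap for $0\le r\le R$. For $\omega<\Delta$, Eq. (4) and the inequality $2|X_{n0}Y_{n0}|\le|X_{n0}|^2+|Y_{n0}|^2$ give

$$\left|\frac{\kappa^2\bar\sigma_H}{\omega^2}-\bar\beta\right|\le\frac{\kappa\bar\alpha}{\Delta}\,\frac{\omega^2}{\Delta^2-\omega^2}.$$

For large $R$ we have $\bar\alpha\to N$ and $R^2(\bar\beta-NB)/2\to Q$. The integer is therefore resolved when the disc extends well beyond the cloud, $\omega\ll\Delta$, and $NR^2\kappa\omega^2\ll\Delta^3$. In the LLL, Eq. (8) also gives $\rho$ directly from two density images, with the impurity at $r=0$ and at $r=R$.

## VI. Conclusions

Averaging over the position of one impurity gives exactly flat Hall plateaux at any particle number. Their integer heights measure the jumps of the angular momentum when the impurity is weak, and the angular momentum itself when it is strong. In large droplets, the same identity gives the fractional plateaux of the Laughlin, Pfaffian and all bosonic Read–Rezayi liquids. For this readout, neither a small system nor a weak impurity is needed for quantization.

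The results have three limits. First, they concern the averaged low-frequency response at zero temperature, and we do not claim that the fixed-position curves of Refs. [1,2] are quantized. Second, the ground-state values require (S). We have proved (S) for an unmodified weak impurity away from transitions and under the hypotheses of Result 4, and otherwise after an arbitrarily small generic $N$-body modification of the impurity. Third, we have no general lower bound on $\Delta$ or $\varepsilon_N$, so the drive may have to be very slow in large systems.
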